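\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}

\title[Quasi-particles for $A_2^{(2)}$ up to level five]{Quasi-particles for $A_2^{(2)}$ up to level five\\ and the $E_8$ Rogers--Ramanujan identity}
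\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct quasi-particle bases for all standard modules of levels $3$, $4$ and $5$ of the affine Lie algebra $A_2^{(2)}$ in the principal realization. There are two, four and eight kinds of quasi-particles, with difference conditions given by the inverse Cartan matrices of $G_2$, $F_4$ and $E_8$. Linear independence is proved without assuming a sum--product identity. In particular, the basis of $L(5\Lambda_0)$ gives a Lie-theoretic proof of the $E_8$ Rogers--Ramanujan identity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of J. Lepowsky and S. Milne \cite{LM} and of J. Lepowsky and R. L. Wilson \cite{LW}, one expects a standard module in the principal realization to have a basis which explains an identity of Rogers--Ramanujan type. For $A_1^{(1)}$ such bases are known at all levels \cite{MP}, also in quasi-particle form \cite{KP}. For $A_2^{(2)}$ there are sum sides at every level \cite{KR2} (see also \cite{TT2}), but bases have been found one level at a time. S. Capparelli \cite{C} treated level three. At level four, D. Nandi \cite{N} found spanning sets, which are bases by a theorem of M. Takigiku and S. Tsuchioka \cite{TT1}. At level five, S. Capparelli, A. Meurman and M. Primc \cite{CMP} obtained an incomplete list of leading terms of relations for $L(5\Lambda_0)$, and we know of no earlier basis of this kind.

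Recently M. Butorac, S. Ko\v zi\'c and M. Primc \cite{BKP} introduced polychromatic quasi-particles and used two of them to build a basis of $L(3\Lambda_0)$. They deduce linear independence from the double sum for Capparelli's product found in \cite{KR1,Ku}. The present paper extends their theorem to levels four and five and to all highest weights. No novelty is claimed for the bases at level three.

Let $M$ be the inverse Cartan matrix of $E_8$. For $L(5\Lambda_0)$, our main result says that there are eight explicit families of operators $X^{(a)}(j)$ such that the vectors
$$
\alpha(i_1)\cdots\alpha(i_r)\,X^{(a_1)}(j_1)\cdots X^{(a_n)}(j_n)\,v_{5\Lambda_0},\qquad a_1\le\dots\le a_n,
$$
with $i_1\le\dots\le i_r<0$, $i_p\equiv\pm1 \pmod 6$, and
$$
j_p\le j_{p+1}-2M_{a_pa_p}\ \text{ if }a_p=a_{p+1},\qquad j_p\le -M_{a_pa_p}-2\sum_{l>p}M_{a_pa_l},
$$
form a basis. Counting them gives
$$
\sum_{\bn\in\Z_{\ge0}^8}\frac{q^{\bn^TM\bn}}{(q;q)_{n_1}\cdots(q;q)_{n_8}}
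=\frac1{(q^2,q^3,q^4,q^5,q^{11},q^{12},q^{13},q^{14};q^{16})_\infty}.
$$
This identity was conjectured by R. Kedem, T. R. Klassen, B. M. McCoy and E. Melzer \cite{KKMM1} and proved by S. O. Warnaar and P. A. Pearce \cite{WP}. At levels three and four, principal submatrices of the same $M$ appear. The basis of $L(4\Lambda_0)$ realizes the quadruple sum of K. Baker, S. Kanade, M. C. Russell and C. Sadowski \cite{BKRS}, whose original proof used a computer. For the other highest weights, the quasi-particle monomials act on finitely many vectors instead of one. We do not obtain bases at levels $k\ge6$; see Remark \ref{rem:six}.

The proof replaces the filtration by charge used in \cite{BKP} with a filtration by an irrational \emph{mass}. We find all relations at once, by describing leading terms in the untwisted vertex algebra through the cohomology of Dynkin quiver orbits. We then show that one further relation would change the asymptotics of the character as $q\to1$.

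Several ideas are borrowed. Quasi-particles and dual spaces of symmetric polynomials come from \cite{FS,G}. The method of Lemma \ref{lem:quiver} is that of \cite{AB,FR,R}. The masses at level five are Zamolodchikov's \cite{Z}, read off from the Coxeter plane as in \cite{D}. An $E_8$ structure was found in a deformed Virasoro algebra of type $A_2^{(2)}$ in \cite{HJKOS}. The use of the roots of $A_2\otimes A_{k-1}$ in an angular sector was suggested by the fractional monodromies of \cite{CNV}.

\section{Preliminaries on vertex operators}\label{sec:1}

Throughout, $k\in\{3,4,5\}$, $K=k+3$ and $\omega=e^{\pi i/3}$. Let $Q$ be the root lattice of $\g=\mathfrak{sl}_3$, let $\h=\C\otimes Q$, and let $\nu$ be a rotation of $Q$ of order six. Fix a root $\alpha$ and put $\beta_p=\nu^p\alpha$. We lift $\nu$ to the lattice vertex algebra $V_Q$ and choose root vectors $x_p$ for $\beta_p$ with $\nu x_p=x_{p+1}$.

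The $\nu$-twisted affinization of $\g$ is the principal realization of $A_2^{(2)}$; see \cite{L} and \cite[Section 1]{BKP}. It is spanned by elements $X(j)$, $j\in\Z$, and the Heisenberg algebra $\s$, which is spanned by $c$ and the $\alpha(j)$ with $j\equiv\pm1\pmod 6$. We give $X(-j)$ and $\alpha(-j)$ degree $j$, and write $\s_-$ for the span of the $\alpha(j)$ with $j<0$. The Chevalley generators satisfy
\begin{equation}\label{chev}
h_1\in\C^*X(0)+\C c,\qquad f_1\in\C^*X(-1)+\C\alpha(-1).
\end{equation}
The standard modules of level $k$ are $L_s=L((k-2s)\Lambda_0+s\Lambda_1)$, $0\le s\le k/2$. We put the highest weight vector $v_s$ in degree $0$. The graded dimension of $L_s/\s_-L_s$ is (see \cite{LM,KR2})
\begin{equation}\label{char}
\chi_s=\frac{(q^{s+1},q^{K-s-1},q^K;q^K)_\infty\,(q^{k-2s+1},q^{k+2s+5};q^{2K})_\infty}{(q;q)_\infty}.
\end{equation}

Let $A\subset V_Q^{\otimes k}=V_{Q^k}$ be the vertex algebra generated by the diagonal copy of $\g$. We call the tensor factors \emph{sites} and index them by $\Z_k$. Let $\Omega\subset A$ be the vacuum space for the Heisenberg algebra of $\h$, and let $\pr:A\to\Omega$ be the projection which kills all $\mathsf h(-n)A$ with $\mathsf h\in\h$, $n>0$.

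Each $L_s$ embeds in $L(\Lambda_0)^{\otimes k}$, so it is a $\nu$-twisted $A$-module. For $y\in A$ of conformal weight $n$, write
$$X(y;t)=t^{6n}Y(y,t^6)=\sum_jX(y;j)\,t^{-j}.$$
Then $X(x_0;j)=X(j)$ and $X(\nu y;t)=X(y;\omega^{-1}t)$. We use two standard facts \cite{L,Li}.

\smallskip
(V1) Matrix coefficients of $X(y_1;t_1)\cdots X(y_n;t_n)$ are expansions of rational functions which do not depend on the order of the factors. Their poles lie on $t_i=0$ and $t_i=\omega^pt_j$. Up to powers of the variables, the expansion at $t_i=t_j$ is obtained by inserting $Y(y_i,t_i^6-t_j^6)y_j$. On any given vector, a mode of the field of $y_{(n)}y'$ is a finite combination of products of modes of the fields of $y$ and $y'$.

\smallskip
(V2) For $\mu\in Q$, the vector $\mathsf e_\mu=(e^\mu)^{\otimes k}$ lies in $A$. Its twisted field is a multiple of $E^-(-\mu;t)E^+(-\mu;t)$, where $E^\pm$ are the usual exponentials in $\s$. The lattice translation $\mathsf t_\mu=(e^\mu)^{\otimes k}$ is built from modes of $\mathsf e_\mu$ and $\h$, and it preserves $\Omega$. For $y\in\Omega$ of $\h$-weight $\lambda$,
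\begin{align}
E^+(-\mu;t)X(y;t')&=\prod_{p\in\Z_6}(1-\omega^pt'/t)^{\langle\mu,\nu^p\lambda\rangle}\,X(y;t')E^+(-\mu;t),\label{comm}\\
X(\mathsf t_\mu y;t)&=\text{const}\cdot E^-(-\mu;t)X(y;t)E^+(-\mu;t).\label{flow}
\end{align}
The constant does not depend on $s$. Indeed, \eqref{flow} follows from \eqref{comm} and (V1), since $\mathsf t_\mu y$ is the leading coefficient of $Y(\mathsf e_\mu,z)y$.

\section{Quasi-particles for $A_2^{(2)}$ and their weights}\label{sec:2}

Identify $Q^k$ with $\Z[\nu,\rho]/(\nu^2-\nu+1,\rho^k-1)$, where $\nu^p\rho^j$ is the root $\beta_p$ at site $j$. Put
$$\Gamma=Q^k/(1+\rho+\dots+\rho^{k-1}),\qquad \xi=\nu\rho,\qquad [n]=1+\xi+\dots+\xi^{n-1}.$$
Let $Z:\Gamma\to\C$ be the ring homomorphism with $Z(\nu)=\omega^{-1}$ and $Z(\rho)=e^{2\pi i/k}$. Then $Z(\xi)=e^{2\pi i/h}$, where $h=6k/(6-k)$ is $6$, $12$ or $30$. The \emph{phase} of $\gamma$ is $\arg Z(\gamma)$.

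The set of \emph{colors} is $I=\{1,3\}$, $\{1,2,3,5\}$, $\{1,\dots,8\}$ for $k=3,4,5$ respectively. Put $d_3=3$ if $k=3$, put $d_2=d_5=2$ if $k=4$, and put $d_a=1$ in all other cases. Each color has a word, a weight $\gamma_a\in Q^k$ and a \emph{mass} $m_a=|Z(\gamma_a)|$:
$$
\begin{array}{c|cccccccc}
a&1&2&3&4&5&6&7&8\\ \hline
\text{word}&0&00&01&001&012&0011&0123&01234\\
\gamma_a&[1]&1+\rho&[2]&1+\rho+\nu\rho^2&[3]&(1+\rho)[2]&[4]&[5]\\
m_a\ (k=5)&1&1.618&1.989&2.405&2.956&3.218&3.891&4.783\\
m_a\ (k=4)&1&1.414&1.932&&2.732\\
m_a\ (k=3)&1&&1.732
\end{array}
$$
The \emph{charge} $\ch(a)$ is the length of the word. Note that $\ch(a)-1<m_a$. We call the colors $1,3,5,7,8$ \emph{chains}.

\begin{defn}
For a color $a\ne6$ with word $p_1\dots p_n$, the \emph{quasi-particle} of color $a$ is
$$X^{(a)}(j)=\sum_{j_1+\dots+j_n=j}\omega^{p_1j_1+\dots+p_nj_n}:\!X(j_1)\cdots X(j_n)\!:,$$
where the colons put the indices in increasing order. For $a=6$, the summand has the additional factor $j_1$.
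\end{defn}

These sums are finite on each vector of $L_s$. Correspondingly, put
$$\hat y_a=x_{p_1}(-1)\cdots x_{p_n}(-1)\vac\quad(a\ne6),\qquad \hat y_6=x_0(-2)x_0(-1)x_1(-1)^2\vac,\qquad y_a=\pr\hat y_a.$$

Define a bilinear form on $Q$ by $\ell(\beta_j,\beta_{j+p})=1,0,-1,-1,0,1$ for $p=0,\dots,5$, and extend it to $Q^k$ by summing over the sites. Then $\ell(\gamma,\delta)+\ell(\delta,\gamma)=\langle\gamma,\delta\rangle$, and
$$\ve(\gamma,\delta)=\ell(\gamma,(1-\rho)\delta)$$
is well defined on $\Gamma$. Put $\sigma=\nu^2\rho$, $\nu^3\rho^2$, $1$ for $k=3,4,5$. Then $\sigma$ has order $6-k$, $Z(\sigma)=1$, and $\langle\nu,\rho\rangle=\langle\xi\rangle\times\langle\sigma\rangle$. Let $\mathsf T$ be the Dynkin diagram $D_4$, $E_6$, $E_8$ respectively; its Coxeter number is $h$.

\begin{lem}\label{lem:roots}
The lattice $\Gamma$ is the Grothendieck group of the derived category of a quiver of type $\mathsf T$. Here $\ve$ is the Euler form, $\xi$ is the inverse Auslander--Reiten translation, and $\sigma$ is a diagram automorphism. Every arrow of the Auslander--Reiten quiver raises the phase by $\pi/h$. The $\gamma_a$, $a\in I$, represent the $\langle\nu,\rho\rangle$-orbits of roots, and the stabilizer of $\gamma_a$ has order $d_a$.
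\end{lem}

\begin{proof}
The three arms of $\mathsf T$ have lengths $(l_1,l_2,l_3)=(2,2,2)$, $(3,3,2)$, $(5,3,2)$, counting the central node. Put
$$(\eta_1,\eta_2,\eta_3)=(1,\sigma,\sigma^2),\quad(1,\sigma,\xi^{-1}\gamma_2),\quad(1,\xi^{-2}\gamma_2,\xi^{-3}\gamma_4)$$
respectively. In $\Gamma$ one has
$$[l_1]\eta_1=[l_2]\eta_2=[l_3]\eta_3=:P,\qquad \eta_1+\eta_2+\eta_3=(2-\xi)P.$$
For $k=5$, each equation reduces to $\xi^8+\xi^7-\xi^5-\xi^4-\xi^3+\xi+1=0$.

Orient $\mathsf T$ away from the center, and send the $n$-th projective on the $i$-th arm to $[n]\eta_i$. The equations above and $(1+\xi)[n]=[n+1]+\xi[n-1]$ are the mesh relations. So we obtain a map $K_0\to\Gamma$ compatible with $\xi$ and $\sigma$. Its image contains $1$, hence it is onto, and both sides have rank $2(k-1)$.

From $\ve(1,\nu^p\rho^j)=\ell(\beta_0,\beta_p)(\delta_{j,0}-\delta_{j,-1})$ we find that $\ve(1,[n]\eta_i)$ is $1$ on the first arm, including the center, and $0$ at the other nodes. This agrees with the Euler form. Both forms are invariant under $\xi$ and $\sigma$, so they coincide. The remaining claims can be read off from the list of projectives.
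\end{proof}

Thus the roots of $\Gamma$ form columns of constant phase, at distance $\pi/h$, and the roots in one column are linearly independent. By \cite{H}, the roots in a generic half circle $H$ of phases are the dimension vectors of the indecomposable representations of a bipartite quiver of type $\mathsf T$. Its projectives form the first two columns. For two roots in $H$, put $\ext(\gamma,\delta)=\dim\mathrm{Ext}^1(\gamma,\delta)+\dim\mathrm{Ext}^1(\delta,\gamma)$. Then $\ext(\gamma,\gamma)=0$, and
\begin{equation}\label{ext}
\ext(\gamma,\delta)=-\ve(\delta,\gamma)\quad\text{if }\gamma\ne\delta\text{ and the phase of $\gamma$ is at most that of }\delta.
\end{equation}
By the mesh relations, the $\mathbb Q$-span of the masses is stable under multiplication by $2\cos(\pi/h)$, a number of degree $|I|$. Hence \emph{the masses are linearly independent over $\mathbb Q$}.

Let $\mathsf P_r(z)$ be the regular $r$-gon, with its interior, centered at $0$ and having the vertex $z$. Its inradius is $|z|\cos(\pi/r)$.

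\begin{lem}\label{lem:gon}
Let $r\in\{3,k\}$ and $1\le n\le l_1$. Let $\mathcal E\subset\Z_r^n$ be stable under adding $(1,\dots,1)$, and suppose that its elements in $\{0,1\}^n$ are weakly increasing. Then for $e\in\mathcal E$, the number $\sum_{j=0}^{n-1}Z(\xi)^je^{2\pi ie_j/r}$ lies in $\mathsf P_r(Z([n]))$, and it equals $Z([n])$ only if $e=0$.
\end{lem}

\begin{proof}
Project to the outer normal of the edge joining the values at $e=0$ and $e=(1,\dots,1)$. By symmetry, it suffices to show that every other $e\in\mathcal E$ has a smaller projection.

The $j$-th term contributes $\cos(a_j+(2e_j-1)\pi/r)$, where $a_j=(2j-n+1)\pi/h$. Changing $e_j$ from $0$ to $1$ adds $-2\sin(\pi/r)\sin a_j$. The sum of these changes over a proper nonempty final segment is negative, which settles the case $e\in\{0,1\}^n$.

A value $e_j\notin\{0,1\}$ loses at least $2\sin(\pi/r)\sin(2\pi/r-|a_j|)$ against the better of $0$ and $1$. This exceeds the largest possible total gain, because in all cases
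$$\sin(2\pi/r-|a_j|)\ge\sin48^\circ>\sin12^\circ+\sin24^\circ\ge\sum_{a_i>0}\sin a_i.\qedhere$$
\end{proof}

By the \emph{weights} of a vector of $V_{Q^k}$ we mean the $\gamma\in Q^k$ at which it has a nonzero component.

\begin{lem}\label{lem:lead}
The weights of $y_a$ are mapped by $Z$ into $\mathsf P_k(Z(\gamma_a))$. Only $\gamma_a$ is mapped to $Z(\gamma_a)$, and the component at $\gamma_a$ is a nonzero multiple of $e^{\gamma_a}$.
\end{lem}

\begin{proof}
We may replace $y_a$ by $\hat y_a$. Expand each $x_p(-n)$ as a sum over the sites. In $V_Q$ we have $x_p(-1)x_{p+1}(-1)\vac=x_p(-1)^2\vac=x_p(-2)x_p(-1)\vac=0$ and $x_0(-2)x_1(-1)\vac\ne0$. This gives the component at $\gamma_a$.

For a chain, let $x_j$ act at site $j+e_j$. The weight is then $\sum\xi^j\rho^{e_j}$. If $e\in\{0,1\}^n$ has $e_j=1$ and $e_{j+1}=0$, then site $j+1$ receives exactly $x_j$ and $x_{j+1}$, and the term vanishes. So Lemma \ref{lem:gon} applies.

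For $a=2$, the weights other than the $\rho^j\gamma_2$ have $|Z|<0.62$. For $a=4$, those other than the $\rho^j\gamma_4$ have $|Z|<1.62$. Both bounds are below the inradius.

For $a=6$, the weights are $\rho^i+\rho^j+\nu(\rho^{i'}+\rho^{j'})$, where $\{i,j\}$ and $\{i',j'\}$ are two-element sets. These sets are different, because $\hat y_6$ has conformal weight $5$. If one of them does not consist of neighbors in $\Z_5$, then $|Z|<2.24$, which is below the inradius. Otherwise the weight is $(1+\rho)(\rho^{e_0}+\xi\rho^{e_1})$ with $e_0\ne e_1+1$, and Lemma \ref{lem:gon} applies.
\end{proof}

\section{Quasi-particle bases of the standard modules}\label{sec:3}

We use the inverse Cartan matrix of $E_8$ in the labeling of \cite{KKMM1}, and restrict its indices to $I$:
$$
M=\begin{pmatrix}
2&2&3&3&4&4&5&6\\ 2&4&4&5&6&7&8&10\\ 3&4&6&6&8&8&10&12\\ 3&5&6&8&9&10&12&15\\
4&6&8&9&12&12&15&18\\ 4&7&8&10&12&14&16&20\\ 5&8&10&12&15&16&20&24\\ 6&10&12&15&18&20&24&30
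\end{pmatrix}.
$$
Let $C$ be the Cartan matrix of $\mathsf T$, and identify each color with a node in the corresponding $\sigma$-orbit. Then
\begin{equation}\label{fold}
M_{aa'}=\sum_{i=0}^{5-k}(C^{-1})_{a,\sigma^ia'}\qquad(a,a'\in I).
\end{equation}
Note that $d_a$ divides $M_{aa'}$. Write $M_a$ for the $a$-th row, put $M_{a0}=0$, and set
$$b^s_a=M_{aa}-M_{as}\qquad(a\in I,\ 0\le s\le k/2).$$

For $b\in\Z^I$ with $d_a\mid b_a$, let $\mathcal B(b)$ be the set of operators
$$\alpha(i_1)\cdots\alpha(i_r)\,X^{(a_1)}(j_1)\cdots X^{(a_n)}(j_n)\qquad(r,n\ge0)$$
such that
\begin{align}
&i_1\le\dots\le i_r<0,\quad i_p\equiv\pm1\ (\mathrm{mod}\ 6),\qquad a_1\le\dots\le a_n,\quad d_{a_p}\mid j_p,\label{c1}\\
&j_p\le j_{p+1}-2M_{a_pa_p}\quad\text{if }a_p=a_{p+1},\label{c2}\\
&j_p\le-b_{a_p}-2\sum_{l>p}M_{a_pa_l}.\label{c3}
\end{align}
We refer to \eqref{c2} as the \emph{difference conditions} and to \eqref{c3} as the \emph{initial conditions}. The quasi-particle parts of these operators are counted by
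$$T(b)=\sum_{\bn\in\Z_{\ge0}^I}\frac{q^{\bn^TM\bn+\sum_a(b_a-M_{aa})n_a}}{\prod_a(q^{d_a};q^{d_a})_{n_a}}.$$
Finally, put $W_s=L_0\oplus\dots\oplus L_s$ and $u_s=v_0+\dots+v_s$. Thus $W_0=L(k\Lambda_0)$.

\begin{thm}\label{main}
Let $k\in\{3,4,5\}$ and $0\le s\le k/2$.
\begin{enumerate}
\item[(a)] The vectors $\mathcal B(b^s)u_s$ form a basis of $W_s$. In particular, $\mathcal B(b^0)v_0$ is a basis of $L(k\Lambda_0)$.
\item[(b)] Let $s\ge1$. For $a\in I$ and $b^s_a\le j<b^{s-1}_a$ with $d_a\mid j$, let $R_{a,j}$ be the combination of elements of $\mathcal B(b^{s-1})$ with $R_{a,j}u_{s-1}=X^{(a)}(-j)u_{s-1}$, and put
$$v_{a,j}=(X^{(a)}(-j)-R_{a,j})v_s.$$
Let $b^{a,j}$ have the entries of $b^{s-1}$ before position $a$, the entry $j$ at position $a$, and the entries of $b^s$ after it. Then the sets $\mathcal B(b^{a,j}+2M_a)v_{a,j}$ together form a basis of $L_s$.
\end{enumerate}
\end{thm}

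\begin{cor}\label{cor}
For $k\in\{3,4,5\}$ and $0\le s\le k/2$,
$$\chi_0+\dots+\chi_s=\sum_{\bn\in\Z_{\ge0}^I}\frac{q^{\bn^TM\bn-\sum_aM_{as}n_a}}{\prod_a(q^{d_a};q^{d_a})_{n_a}}.$$
\end{cor}

For $s=0$ these are the identities of \cite{KR1,Ku}, \cite{BKRS} and \cite{WP}. For $E_8$ sums with linear terms, see \cite{KKMM2}. We make no priority claim for Corollary \ref{cor} as a statement about $q$-series.

We now define the filtration used in the proof. Fix $s$ and write $W=W_s$, $u=u_s$, $b=b^s$. The vector $u$ generates $W$, because $h_1v_j=jv_j$. Give the elements of $\s$ mass $0$, and give $X(y_a;j)$ mass $m_a$. Let $\mathcal U_{\le m}$ be the space of operators which act on each vector as a finite combination of products of total mass at most $m$. Put $W_{\le m}=\mathcal U_{\le m}u$.

Similarly, let $A_{\le m}$ be spanned by the products of modes of $\h$, of the $\mathsf e_\mu$ and of the $\nu^py_a$, applied to $\vac$, whose total mass is at most $m$. Here $\h$ and $\mathsf e_\mu$ have mass $0$. The spaces with index $<m$ are defined in the same way. By (V1) and (V2), the twisted modes of a vector in $A_{\le m}$ lie in $\mathcal U_{\le m}$.

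For $i+j\le k$, the vectors $x_0(-1)^ix_1(-1)^j\vac$ and $\mathsf t_\alpha x_2(-1)^jx_3(-1)^{k-i-j}\vac$ are proportional, since both are nonzero multiples of one sum over permutations of the sites. In particular,
\begin{equation}\label{basic}
x_0(-1)^2\vac\in A_{\le1}\ \ (k=3),\qquad x_0(-1)^3\vac\in A_{\le m_2},\quad x_0(-1)^2x_1(-1)^2\vac\in A_{\le3}\ \ (k=5).
\end{equation}

Positive modes of $\h$ map $\hat y_a$ into $A_{\le\ch(a)-1}$; for $a=6$ this uses \eqref{basic}. Hence $y_a-\hat y_a\in A_{\le\ch(a)-1}$. Moreover, the twisted field of a product of currents is their normally ordered product, up to terms with fewer factors. Therefore
\begin{equation}\label{same}
X(y_a;j)\equiv X^{(a)}(j)\pmod{\mathcal U_{\le\ch(a)-1}},
\end{equation}
with a factor $-1/6$ on the right if $a=6$; in that case we use \eqref{basic} once more. Up to a scalar, the charge two quasi-particle of \cite{BKP} agrees with $X^{(3)}(j)$ in the same sense. The proof only uses \eqref{same}, so the case $k=3$, $s=0$ recovers their theorem.

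\section{Relations for quasi-particles}\label{sec:4}

Call $\theta\in\mathbb R$ \emph{generic} if the end points of the arc $J_\theta=(\theta-\pi/k,\theta+\pi/k)$ are not phases of roots. Put $\phi_\theta(\gamma)=\mathrm{Re}(e^{-i\theta}Z(\gamma))$.

For $i=(a,p)\in I\times\Z_6$, put $y_i=\nu^py_a$ and $m_i=m_a$. Let $\gamma_i^\theta\in Q^k$ be the element $\rho^j\nu^p\gamma_a$ whose phase lies in $J_\theta$. By Lemma \ref{lem:lead}, every linear form $\phi:\Gamma\to\mathbb R$ close to $\phi_\theta$ attains its maximum on the weights of $y_i$ only at $\gamma_i^\theta$. By Lemma \ref{lem:roots}, the map $i\mapsto\gamma_i^\theta$ is a bijection from
$$\mathcal P=\{(a,p):0\le p<6/d_a\}$$
to the set of roots of $\Gamma$ with phase in $J_\theta$.

Define the symmetric function
$$N(i,i')=\langle\gamma_i^\theta,\gamma_{i'}^\theta\rangle+\ext(\gamma_i^\theta,\gamma_{i'}^\theta),\qquad N_{aa'}(p)=N((a,0),(a',p)).$$

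\begin{lem}\label{lem:N}
The number $N(i,i')$ does not depend on $\theta$ and is invariant under $\nu$. Moreover, $\sum_{p\in\Z_6}N_{aa'}(p)=2M_{aa'}$.
\end{lem}

\begin{proof}
Let $\gamma,\delta$ be the two weights, in order of increasing phase. By \eqref{ext},
\begin{equation}\label{Nform}
N=\ell(\gamma,\delta)+\ell(\delta,\rho\gamma)+\begin{cases}1&\text{if }\gamma=\delta\text{ in }\Gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}
As $\theta$ grows, $(\gamma,\delta)$ is replaced by $(\delta,\rho\gamma)$, or by $(\rho\gamma,\rho\delta)$ if the phases are equal. Neither change affects \eqref{Nform}. Invariance under $\nu$ follows.

Now choose $\theta$ so that $\gamma=\gamma^\theta_{(a,0)}$ lies in the first column of $J_\theta$. Then $\gamma$ is a simple projective for the half circle with the same lower end. Let $\delta$ be a projective of color $a'$. In $\Gamma$, the six weights $\gamma^\theta_{(a',p)}$ are the $\sigma^i\xi^j\delta$ with $0\le i<6-k$ and $0\le j<h/k$. Their sum has $\h$-weight zero, and it equals $(1-\rho)\varpi$, where $\varpi=(1-\xi)^{-1}\sum_i\sigma^i\delta$.

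Let $(\,,\,)$ be the symmetrized Euler form. Serre duality, $\ve(x',x)=-\ve(x,\xi^{-1}x')$, gives $(x,(1-\xi)^{-1}\delta)=\ve(\delta,x)$. So $(1-\xi)^{-1}\delta$ is the fundamental weight of the node of $\delta$. Summing \eqref{Nform} gives
$$\ve(\gamma,\varpi)-\ve(\varpi,\gamma)+\#\{i:\sigma^i\delta=\gamma\}=\ve(\gamma,\varpi)-\ve(\varpi,\gamma)+(\gamma,\varpi)=2\ve(\gamma,\varpi).$$
This is $2M_{aa'}$ by \eqref{fold}.
\end{proof}

Let $\mathcal R$ be the polynomial ring generated by symbols $p_n(\lambda)$, where $n\ge1$ and the symbol is linear in $\lambda\in\mathrm{Hom}(\Gamma,\C)$. Define $c_n(\lambda)$, $n\ge0$, by
$$\sum_nc_n(\lambda)x^n=\exp\Big(-\sum_np_n(\lambda)x^n/n\Big).$$

Fix $\gamma\in\Gamma$ and a generic arc $J$ whose length is a multiple of $\pi/h$ and at most $\pi$. Let $\bm=\{\delta_1,\dots,\delta_n\}$ be a multiset of roots with phases in $J$ and with sum $\gamma$. Write $\Sym_\bm$ for the ring of polynomials in $z_1,\dots,z_n$ which are symmetric in the variables belonging to equal roots. Define $\res_\bm:\mathcal R\to\Sym_\bm$ by $p_l(\lambda)\mapsto\sum_j\lambda(\delta_j)z_j^l$. Let $\mathcal I_J$ be the intersection of the kernels of all the $\res_\bm$.

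\begin{lem}\label{lem:quiver}
\textup{(a)} The multisets can be ordered so that $\res_\bm$ maps the common kernel of the earlier maps onto $\prod_{j<l}(z_j-z_l)^{\ext(\delta_j,\delta_l)}\Sym_\bm$.

\textup{(b)} $\mathcal I_J$ is contained in the ideal generated by the $c_n(\ve(\delta,\cdot))$ with $n>\ve(\delta,\gamma)$, where $\delta$ runs through the projectives of the half circles $H\supseteq J$.
\end{lem}

\begin{proof}
Take a half circle $H\supseteq J$. Let $\mathrm{Rep}$ be the space of representations $(V_v)$ of its quiver with dimension vector $\gamma$, and let $G=\prod GL(V_v)$. The coordinates of $\Gamma$ are the forms $\ve(\delta,\cdot)$ with $\delta$ projective. So $H^*_G(\mathrm{Rep})$ is the quotient of $\mathcal R$ by the generators in (b) which belong to $H$. Here $p_n$ is a power sum of Chern roots, and the quotient is zero if a coordinate of $\gamma$ is negative.

The $G$-orbits correspond to the multisets $\bm$ of roots in $H$. The stabilizer of a point of an orbit is an extension of a product of general linear groups by a unipotent group. So the equivariant cohomology of the orbit is $\Sym_\bm$, and the restriction map is $\res_\bm$. The normal space at a representation $V$ is $\mathrm{Ext}^1(V,V)$, and its Euler class is the product in (a), up to sign.

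Add the orbits one at a time, in order of decreasing dimension. All Gysin sequences are short exact, because the cohomology is even, and no Euler class is a zero divisor. Hence, for each $G$-stable open set $U$, the ring $H_G^*(U)$ is even, is a quotient of $\mathcal R$, and embeds in the product of the cohomology rings of the orbits in $U$. The set $U_J$ of representations whose summands have phases in $J$ is open, being defined by the vanishing of Hom spaces. This proves (a), and it shows that $\mathcal R/\mathcal I_J=H_G^*(U_J)$.

For (b), start with the half circle having the same lower end as $J$, and remove the last column repeatedly. Suppose that (b) holds for $J$. Let $H\supseteq J$ have the same upper end as $J$, and let $J^-$, $H^-$ be obtained by removing the last column. Then $U_{J^-}=U_J\cap U_{H^-}$. The Mayer--Vietoris sequence is short exact, so $\mathcal I_{J^-}=\mathcal I_J+\mathcal I_{H^-}$.

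The last column of $H$ consists of the simple representations $S_v$ at the sources. So $U_{H^-}$ is the set where all the maps $V_v\to\bigoplus_{v\to v'}V_{v'}$ are injective. By the presentation of the cohomology of a Grassmann bundle, $\mathcal I_{H^-}$ is generated by $\mathcal I_H$ and the $c_n(\lambda_v)$ with $n>\lambda_v(\gamma)$. Here
$$\lambda_v=\sum_{v\to v'}\dim V_{v'}-\dim V_v=\ve(-S_v,\cdot).$$
The roots $-S_v$ are projective for $H$ rotated back by $\pi/h$, and that half circle contains $J^-$.
\end{proof}

Next we construct fields which commute with $A$. Embed $V_{Q^k}$ in the fermionic Fock space $\mathcal F=V_{(\Z^3)^k}$. At site $i$ there are six fermions $\psi_{i,p}$, $p\in\Z_6$, where $\psi_{i,p}$ has $\h$-weight $\ell(\beta_p,\cdot)$ and is dual to $\psi_{i,p+3}$. We use the same symbols for their anticommuting modes of weight $1/2$. A weight $\tilde\delta\in(\Z^3)^k$ has \emph{label} $\delta\in\Gamma$ if $\langle\tilde\delta,\cdot\rangle=\ve(\delta,\cdot)$ on $Q^k$.

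\begin{lem}\label{lem:dual}
For each root $\delta\in\Gamma$ there is an even vector $\mathsf w_\delta\in\mathcal F$, killed by all $x(n)$ with $x\in\g$ and $n\ge0$, with the following properties. All its weights have labels, and $Z$ maps these labels into $\mathsf P_3(Z(\delta))$. The part of $\mathsf w_\delta$ lying over the vertex $Z(\delta)$ is a single vector $\pm e^{\tilde\delta}$ with label $\delta$.
\end{lem}

\begin{proof}
Shifting the indices $i$ and $p$ multiplies labels by $\rho$ and $\nu$, so we may take $\delta=\gamma_a$. The operator
$$B(i,j;p)=\sum_{e\in\Z_3}\psi_{i,p-2e}\,\psi_{j,p+3-2e}$$
commutes with $\g$. Put $\kappa=\nu^{-2}$, so that $Z(\kappa)=e^{2\pi i/3}$. The $e$-th term has label $\nu^p\rho^i\kappa^e$ if $j=i-1$, and $\nu^p\rho^{i-1}(1+\rho)\kappa^e$ if $j=i-2$.

A positive mode of $\g$ acts on a product of the $\psi$'s by removing two of them, of opposite parity of $p$, from one site. So a polynomial in the $B$'s, applied to $\vac$, is killed by all positive modes if only one parity occurs at each site. This holds for the following vectors, except for the chain $a=8$:
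\begin{align*}
\mathsf w_{[n]}&=\prod_{j=0}^{n-1}B(j,j-1;j)\vac,\qquad \mathsf w_{\gamma_2}=B(1,-1;0)\vac,\qquad \mathsf w_{\gamma_4}=B(1,-1;0)B(2,1;1)\vac,\\
\mathsf w_{\gamma_6}&=\big(B(1,-1;0)B(2,0;1)+B(0,-1;0)B(2,1;1)\big)\vac.
\end{align*}

In $\mathsf w_{[n]}$, the term with summation indices $(e_j)$ has label $\sum\xi^j\kappa^{e_j}$. If $e_j=e_{j+1}+1$, it contains a fermion twice and vanishes. So Lemma \ref{lem:gon} applies with $r=3$. The case $a=2$ is clear.

For $a=4$ and $a=6$, the terms with $e_0=e_1+1$ vanish and cancel, respectively. Up to powers of $\kappa$, the remaining labels other than $\gamma_a$ are as follows. For $a=4$ there is $1+\rho+\kappa\nu\rho^2$, with $|Z|<0.7<m_4/2$. For $a=6$ there are $(1+\rho)(1+\kappa\xi)$, $1+\nu\rho^2$ and $1+\kappa\nu\rho^2$, all with $|Z|<1.5<m_6/2$.

The vector $\mathsf w=\mathsf w_{[5]}$ needs a correction, because both parities occur at site $4$. We have $x(n)\mathsf w=0$ for $n\ge2$. The map $x\mapsto x(1)\mathsf w$ is a $\g$-map from $\g$ to $U=U_0\otimes\dots\otimes U_3$. Here $U_j$ is spanned by the products of two fermions of parity $j$ at site $j$, so the $U_j$ are alternately $\C^3$ and its dual. The invariants of $(\C^3)^{\otimes3}\otimes(\C^{3*})^{\otimes3}$ are spanned by complete pairings. Hence
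$$x(1)\mathsf w=\sum_jx^{(j)}(0)w_j\qquad\text{with }w_j\in U^\g,$$
where the superscript indicates the site.

Let $\partial^{(j)}$ be the translation operator at site $j$. Since $[x(n),\partial^{(j)}]=nx^{(j)}(n-1)$, the vector $\mathsf w-\sum_j\partial^{(j)}w_j$ is killed by all $x(n)$ with $n\ge0$. The two pairings which span $U^\g$ have the labels $\rho\kappa^e+\rho^3\kappa^{e'}$ and $\nu\rho^2\kappa^e+\nu(1+\rho^{-1})\kappa^{e'}$. The first kind has $|Z|\le2$. In the second kind the two summands make an angle of $60^\circ$ or $180^\circ$, so $|Z|<2.3<m_8/2$. Thus the correction lies inside the triangle.
\end{proof}

Fix a total order on $\mathcal P$. For $\bm=(i_1\le\dots\le i_n)$ in $\mathcal P$ and $\mu\in Q$, consider
\begin{equation}\label{gen}
\mathsf t_\mu\pr Y(y_{i_1},z_1)\cdots Y(y_{i_n},z_n)\vac.
\end{equation}
The \emph{vectors of type $(\bm,\mu)$} are the coefficients of \eqref{gen} at the lexicographically leading monomials of the nonzero elements of $\prod_{j<l}(z_j-z_l)^{N(i_j,i_l)}\Sym_\bm$. All expansions are taken in $|z_1|\gg\dots\gg|z_n|$. These vectors do not depend on $\theta$. Put $\gamma^\theta_\bm=\sum_j\gamma^\theta_{i_j}$.

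\begin{prop}\label{prop:basis}
The vectors of all types $(\bm,\mu)$ form a basis of $\Omega$. Let $\theta$ be generic and let $\phi$ be close to $\phi_\theta$. If a vector of type $(\bm,\mu)$ occurs in the expansion of $y\in\Omega$, then $\phi(\gamma^\theta_\bm)$ is at most the maximum of $\phi$ on the weights of $y$.
\end{prop}

\begin{proof}
By continuity, we may assume that $\phi$ is injective on $\Gamma$. Fix an $\h$-weight and a conformal weight. Then each nonzero $y\in\Omega$ has a \emph{leading term} $\bar y\otimes e^\gamma$, its component at the weight which maximizes $\phi$. Here $\bar y$ lies in the Fock space $S$ of $\C\otimes\Gamma$, viewed as the orthogonal complement of the diagonal $\h$. Identify $\mathcal R$ with the graded dual of $S$, so that multiplication by $p_n(\lambda)$ is adjoint to the annihilation operator $\lambda(n)$. Let $\mathcal I$ be the ideal $\mathcal I_{J_\theta}$ attached to $\gamma$.

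We first show that $\bar y\in\mathcal I^\perp$. Let $\delta$ be projective for a half circle containing $J_\theta$. Since $2\pi/h=2\pi/k-\pi/3$, the phase of $\delta$ lies in $(\theta+\pi/k-\pi,\ \theta+\pi/k-\pi/3)$. A weight with label $\delta'$ has orthogonal projection $\frac13(1+\nu^{-1})(1-\rho^{-1})\delta'$ to $\mathbb R\otimes\Gamma$. Multiplication by this factor adds $2\pi/3-\pi/k$ to the phase. So the projection of $\tilde\delta$ has phase in $(\theta-\pi/3,\theta+\pi/3)$. By Lemma \ref{lem:dual}, $\tilde\delta$ is therefore the only weight of $\mathsf w_\delta$ whose projection maximizes $\phi$.

The vector $\mathsf w_\delta$ lies in the commutant of $A$, so $Y(\mathsf w_\delta,z)y$ has no pole. The same is then true of its component $\pm Y(e^{\tilde\delta},z)(\bar y\otimes e^\gamma)$. Hence
$$z^{\ve(\delta,\gamma)}\exp\Big(-\sum_{n>0}\tilde\delta(n)z^{-n}/n\Big)\bar y$$
has no pole. This says that $\bar y$ annihilates $c_n(\ve(\delta,\cdot))\mathcal R$ for $n>\ve(\delta,\gamma)$. By Lemma \ref{lem:quiver}(b), $\bar y\in\mathcal I^\perp$.

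Conversely, fix $\gamma\in Q^k$. Each decomposition $\bm$ of its class into roots with phases in $J_\theta$ determines a unique $\mu$ with $\gamma=\gamma^\theta_\bm+(\mu,\dots,\mu)$. All weights of \eqref{gen} other than $\gamma$ have smaller $\phi$. The component of \eqref{gen} at $\gamma$ pairs with $g\in\mathcal R$ to give a fixed nonzero multiple of
$$\prod_{j<l}(z_j-z_l)^{\langle\gamma^\theta_{i_j},\gamma^\theta_{i_l}\rangle}\res_\bm g.$$
By Lemma \ref{lem:quiver}(a), the components at $\gamma$ of the vectors of these types pair with $\mathcal R/\mathcal I$ by a block triangular matrix with invertible diagonal blocks. So they form a basis of $\mathcal I^\perp$.

Thus our vectors have linearly independent leading terms, and every leading term in $\Omega$ is a combination of these. Both claims follow by subtracting leading terms repeatedly.
\end{proof}

We can now prove all the relations that we need.

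\begin{prop}\label{prop:rel}
\textup{(a)} For $i,i'\in I\times\Z_6$ and $j<N(i,i')$, the coefficient of $z^j$ in $Y(y_i,z)y_{i'}$ lies in $A_{<m_i+m_{i'}}$.

\textup{(b)} Let $l=6/d_a$, and define $\mu\in Q$ by $\gamma^\theta_{(a,l)}=\gamma^\theta_{(a,0)}+(\mu,\dots,\mu)$. Then $\nu^ly_a\in\C\,\mathsf t_\mu y_a+A_{<m_a}$.
\end{prop}

\begin{proof}
(a) Since $y_i$ and $y_{i'}$ lie in $\Omega$, the series $Y(y_i,z)y_{i'}$ is obtained from its projection by applying a power series in $z$ whose coefficients are Heisenberg operators. So it suffices to treat the projection $y$ of the coefficient of $z^j$. Suppose that a vector of type $(\bm,\mu)$ occurs in $y$. By Proposition \ref{prop:basis},
\begin{equation}\label{ineq}
\phi(\gamma^\theta_\bm)\le\phi(\gamma_i^\theta+\gamma_{i'}^\theta)
\end{equation}
for all generic $\theta$ and all $\phi$ close to $\phi_\theta$. We have $\int_0^{2\pi}\phi_\theta(\gamma_i^\theta)\,d\theta=2k\sin(\pi/k)\,m_i$. Hence the total mass of $\bm$ is at most $m_i+m_{i'}$.

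Suppose that equality holds. Then \eqref{ineq} is an equality at every generic $\phi_\theta$. As the inequality holds in a neighborhood of $\phi_\theta$, we get $\gamma_\bm^\theta=\gamma_i^\theta+\gamma_{i'}^\theta$ in $\Gamma$. When the lower end of $J_\theta$ passes a column, each side jumps by $\rho-1$ times the sum of its roots in that column. The map $\rho-1$ is injective on $\Gamma$, and the roots in a column are independent. So $\bm$ consists of the two roots $\gamma_i^\theta$ and $\gamma_{i'}^\theta$.

Comparing $\h$-weights, we see that the leading weight of our basis vector is $\gamma=\gamma_i^\theta+\gamma_{i'}^\theta\in Q^k$. Its conformal weight is at least $\frac12\langle\gamma,\gamma\rangle+\ext(\gamma_i^\theta,\gamma_{i'}^\theta)$. The conformal weight of $y$ is $\frac12\langle\gamma,\gamma\rangle-\langle\gamma_i^\theta,\gamma_{i'}^\theta\rangle+j$. Hence $j\ge N(i,i')$, a contradiction.

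(b) Apply the same argument to $y=\nu^ly_a$. The only basis vector of mass at least $m_a$ that can occur is $\mathsf t_\mu y_a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:5}

\subsection{Initial conditions}

\begin{lem}\label{lem:init}
If $D<b_a$, then $X^{(a)}(-D)u\in W_{<m_a}$.
\end{lem}

\begin{proof}
Put $n=\ch(a)$. Let $w$ be a functional on the degree $D$ part of $W$ which vanishes on $W_{<m_a}$, and put
$$f=\langle w,X(x_0;t_1)\cdots X(x_0;t_n)u\rangle.$$
Since $w$ kills $W_{\le n-1}$, this is a symmetric polynomial of degree $D$. We must show that $f(\omega^{-p_1}t,\dots,\omega^{-p_n}t)=0$, where $p_1\dots p_n$ is the word of $a$. For $a=6$ it suffices to show that $f(t,t,t',t')=0$.

We have $f_1^j\prod_{i=j}^s(h_1-i)\,u=0$ for $0\le j\le s+1$. By \eqref{chev}, this gives:
\begin{equation}\tag{$*$}
\text{every monomial of $f$ has at most $s$ exponents that are $\le1$.}
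\end{equation}
In particular, $f(t,t,\dots)$ is divisible by $t^{4-2s}$. This settles $a=1$ and $a=2$.

\emph{Chains with $n\ge2$.} For $s=0,1,2$ we have $b_a=n(n+1)$, $n^2-1$, $n(n-1)$. The polynomial $f$ vanishes at $t_1=t_2$. For $k\ge4$ this holds because $m_2+n-2<m_a$, and for $k=3$ it follows from \eqref{basic}. So $f=g\prod_{i<j}(t_i-t_j)^2$. If $s=0$, then $\prod t_i^2$ divides $g$. If $s=1$, then $(*)$ applied to the coefficient of $t_1t_2$ gives $g(0,0,t_3,\dots)=0$, so each monomial of $g$ has degree at least $n-1$. In all three cases, $D<b_a$ forces $f=0$.

\emph{Color $4$.} Here $b_a=8,5,3$. By \eqref{basic}, $f(t,t,t)=0$, so by symmetry $(t-t')^2$ divides $f(t,t,t')$. For $s=0$, the factor $t^4t'^2$ divides it as well, and it vanishes. For $s=1$ and $s=2$, condition $(*)$ leaves only the multiples of $\sum_{i<j}t_i^2t_j^2$ and of $\sum t_i^2$, respectively. So $f(t,t,t)=0$ gives $f=0$.

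\emph{Color $6$.} Here $b_a=14,10,7$. By \eqref{basic}, $f(t,t,t,t')=0$ and $f(t,t,\omega^{\pm1}t,\omega^{\pm1}t)=0$. The first equation shows that $(t-t_3)^2(t-t_4)^2$ divides $f(t,t,t_3,t_4)$. Hence $f(t,t,t',t')$ is divisible by
$$(tt')^{4-2s}(t-t')^4(t^2-tt'+t'^2),$$
which has degree $14-4s$. Only the case $s=2$, $D=6$ remains. There $f(t,t,t',t')=C_0(t^6-5t^5t'+\cdots)$ for a constant $C_0$. Write $f_{e_1e_2e_3e_4}$ for the coefficients of $f$. By $(*)$, the equation $f(t,t,t,t')=0$ gives $f_{0024}=0$ and $f_{0033}=-2f_{0123}$. On the other hand, $C_0=f_{0033}+2f_{0024}$ and $-5C_0=4f_{0123}$. So $C_0=0$.
\end{proof}

\subsection{Spanning set}

For $\bn\in\Z_{\ge0}^I$, put $m=\sum n_am_a$ and
$$\overline W_\bn=W_{\le m}/(W_{<m}+\s_-W_{\le m}).$$
The mass $m$ determines $\bn$. The $\s$-module $W_{\le m}/W_{<m}$ is free over $U(\s_-)$. So it suffices to find bases of the spaces $\overline W_\bn$, and their graded dimensions add up to $\chi_0+\dots+\chi_s$.

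Let $a_1\le\dots\le a_n$ contain each color $a$ exactly $n_a$ times. For $w$ in the graded dual $\overline W_\bn^*$, put
$$f_w=\langle w,X(y_{a_1};t_1)\cdots X(y_{a_n};t_n)u\rangle,\qquad \Delta=\prod_{i<j}\prod_{p\in\Z_6}(t_i-\omega^pt_j)^{N_{a_ia_j}(p)}.$$
The bracket of $\alpha(i)$ with $X(y_a;j)$ is a multiple of $X(y_a;i+j)$. Together with (V1), this shows that the map $w\mapsto f_w$ is injective.

Write $t^b=\prod t_i^{b_{a_i}}$. Let $\mathcal S_\bn$ be the ring of polynomials in the $t_i^{d_{a_i}}$ which are symmetric in the variables of each color.

\begin{lem}\label{lem:span}
There is a vector $b'\ge b$, independent of $\bn$, such that $f_w\in\Delta\,t^{b'}\mathcal S_\bn$ for all $\bn$ and $w$.
\end{lem}

\begin{proof}
We have $X(y_a;t_j)=X(\nu^py_a;\omega^pt_j)$. By (V1) and Proposition \ref{prop:rel}(a), the order of $f_w$ along $t_i=\omega^pt_j$ is at least $N_{a_ia_j}(p)$. Moving the $i$-th field to the right and using Lemma \ref{lem:init}, we see that the order along $t_i=0$ is at least $b_{a_i}$. So $g=f_w/\Delta$ is a polynomial divisible by $t^b$. It is symmetric in the variables of each color. Indeed, so is $\Delta$, because $N_{aa}(p)=N_{aa}(-p)$ and $N_{aa}(0)$ is even.

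Now move a field of color $a$ to the left, and call its variable $t_1$. Take $l$ and $\mu$ from Proposition \ref{prop:rel}(b), and let $\lambda_j$ be the $\h$-weight of $y_{a_j}$. By that proposition, \eqref{comm} and \eqref{flow}, the substitution $t_1\mapsto\omega^{-l}t_1$ multiplies $f_w$ by
$$C_a\prod_{j>1}\prod_{p\in\Z_6}(1-\omega^pt_j/t_1)^{\langle\mu,\nu^p\lambda_j\rangle},$$
where $C_a$ depends only on $a$ and $k$. By the definition of $N$,
$$N_{aa_j}(p-l)=N((a,l),(a_j,p))=N_{aa_j}(p)+\langle\mu,\nu^p\lambda_j\rangle.$$
Also, $d_a$ divides $\sum_pN_{aa_j}(p)=2M_{aa_j}$. So the substitution multiplies $\Delta$ by the same product, without the factor $C_a$, and it multiplies $g$ by $C_a$. Thus the exponents of $t_1$ in $g$ lie in one residue class modulo $d_a$, which depends only on $a$. Let $b'_a$ be the least integer $\ge b_a$ in this class.
\end{proof}

By Lemma \ref{lem:N}, the lexicographically leading monomial of $\Delta$ is $\prod_it_i^{2\sum_{j>i}M_{a_ia_j}}$. So the leading monomials of $\Delta\,t^b\mathcal S_\bn$ are exactly the $\prod t_p^{-j_p}$ which satisfy \eqref{c1}--\eqref{c3}. In view of \eqref{same}, once we know that $b'=b$, the corresponding quasi-particle monomials span $\overline W_\bn$. They form a basis if and only if $w\mapsto f_w$ is onto $\Delta\,t^b\mathcal S_\bn$. For the moment, we have the coefficientwise bound
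\begin{equation}\label{upper}
\chi_0+\dots+\chi_s\le T(b').
\end{equation}

\subsection{Linear independence}

Put $q=e^{-\epsilon}$ and let $\epsilon\to0^+$. The usual asymptotics of theta functions, applied to \eqref{char}, give
\begin{equation}\label{prodas}
\chi_j\sim\frac{2\sin(2\pi(j+1)/K)}{\sqrt K}\,\exp\Big(\frac{\pi^2(k-1)}{6K\epsilon}\Big).
\end{equation}
For the sum side we use the leading term of the asymptotics of Nahm sums, which follows from Laplace's method; see \cite{VZ}, and \cite{Mi} for general $d_a$. Let $x\in(0,1)^I$ be the unique solution of $1-x_a^{d_a}=\prod_{a'}x_{a'}^{2M_{aa'}}$. Put $\mathsf x_a=x_a^{d_a}$, and let $\mathcal L$ be the Rogers dilogarithm. Then, for every $\tilde b\in\Z^I$,
\begin{equation}\label{sumas}
T(\tilde b)\sim\mathsf D^{-1/2}\prod_ax_a^{\tilde b_a-M_{aa}}\exp\Big(\frac1\epsilon\sum_a\frac{\mathcal L(1-\mathsf x_a)}{d_a}\Big),
\end{equation}
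where $\mathsf D=\det\big(2(1-\mathsf x_a)M_{aa'}/d_a+\mathsf x_a\delta_{aa'}\big)$.

\begin{lem}\label{lem:asym}
We have $T(b^s)\sim\chi_0+\dots+\chi_s$.
\end{lem}

\begin{proof}
Put $\vartheta_a=\prod_{a'}x_{a'}^{-M_{aa'}}$, and regard $\vartheta$ as a $\sigma$-invariant function on the nodes of $\mathsf T$. Then $\mathsf x_a=1-\vartheta_a^{-2}$. By \eqref{fold}, the equations for $x$ become
$$\vartheta_a^2=1+\prod_{a'\sim a}\vartheta_{a'},$$
where the product is over the neighbors in $\mathsf T$. For $E_8$ the arms are $1,3,5,7,8$ and $2,6,8$ and $4,8$. With $\varkappa=2\cos(2\pi/K)$, substitution shows that the solution is
\begin{align*}
k=3:\quad&(\vartheta_1,\vartheta_3)=(2,3),\\
k=4:\quad&(\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_5)=(1+\varkappa,\ \varkappa+\varkappa^2,\ 2\varkappa+\varkappa^2,\ 3\varkappa+2\varkappa^2),\\
k=5:\quad&\vartheta=(1+\varkappa,\ 2+\varkappa,\ 2+2\varkappa,\ 3+2\varkappa,\ 5+3\varkappa,\ 5+4\varkappa,\ 9+6\varkappa,\ 16+12\varkappa).
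\end{align*}
Here $\varkappa^3+\varkappa^2=2\varkappa+1$ for $k=4$, and $\varkappa^2=2$ for $k=5$.

The level two case of the dilogarithm identity for simply laced diagrams \cite{Na} states that
$$\sum_{a\in\mathsf T}\mathcal L(\vartheta_a^{-2})=\frac{\pi^2}6\cdot\frac{2\operatorname{rank}\mathsf T}{h+2}.$$
There are $(6-k)/d_a$ nodes of color $a$. So the exponentials in \eqref{prodas} and \eqref{sumas} agree.

The matrix $(M_{aa'}/d_a)$ is the inverse of a Cartan matrix $\bar C$ of type $G_2$, $F_4$ or $E_8$, and $\det\bar C=1$. Hence $\mathsf D=\det\big(2-\operatorname{diag}(\mathsf x)(2-\bar C)\big)$. Expanding the determinant gives
\begin{align*}
k=3:\quad&\mathsf D=4-3\mathsf x_1\mathsf x_3=2,\\
k=4:\quad&\mathsf D=(4-\mathsf x_1\mathsf x_3)(4-\mathsf x_2\mathsf x_5)-8\mathsf x_3\mathsf x_5=7/(4-\varkappa^2),\\
k=5:\quad&\mathsf D=4\mathsf D_1\mathsf D_3-\mathsf x_8(2\mathsf x_7\mathsf D_2\mathsf D_3+4\mathsf x_6\mathsf D_1+\mathsf x_4\mathsf D_1\mathsf D_3)=4.
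\end{align*}
Here $\mathsf D_1=(12+4\varkappa)/3$, $\mathsf D_2=(26+4\varkappa)/7$ and $\mathsf D_3=(16+4\varkappa)/7$ are the principal minors on $\{1,3,5,7\}$, $\{1,3,5\}$ and $\{2,6\}$. In all cases $\mathsf D^{-1/2}=2\sin(2\pi/K)/\sqrt K$, which proves the lemma for $s=0$.

Finally, $T(b^s)/T(b^0)$ tends to $\vartheta_s$, which is $1+\varkappa$ for $s=1$ and $\varkappa+\varkappa^2$ for $s=2$. By \eqref{prodas}, these are also the limits of $(\chi_0+\dots+\chi_s)/\chi_0$.
\end{proof}

Since all $x_a<1$, the bound \eqref{upper}, formula \eqref{sumas} and Lemma \ref{lem:asym} force $b'=b$. So $\mathcal B(b)u$ spans $W$.

Suppose now that, for some $\bn$, a nontrivial combination $R$ of the monomials \eqref{c1}--\eqref{c3} of degree $D$ gives zero in $\overline W_\bn$. By \eqref{same}, we may write these monomials in terms of the $X(y_a;j)$. Then
\begin{equation}\label{dep}
Ru+\sum_i\mathsf h_iR_iu\in W_{<m},
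\end{equation}
where $\mathsf h_i\in\s_-U(\s_-)$ and the $R_i$ are monomials of type $\bn$ and of degree less than $D$.

Take any $\bn'$, and apply to \eqref{dep} a product of fields of type $\bn'$ in variables $t'$. Pair the result with $w\in\overline W^*_{\bn+\bn'}$. Moving $\mathsf h_i$ to the left produces a Laurent polynomial $\pi_i(t')$. Hence every $f_w$ is killed by the linear map
$$\Theta(f)=R[f]+\sum_i\pi_i(t')R_i[f].$$
Here $R[\cdot]$ and $R_i[\cdot]$ extract the corresponding combinations of coefficients in the variables $t$ of type $\bn$, in the expansion with $|t'|\gg|t|$.

Choose a homogeneous $g_0\in t^b\mathcal S_\bn$ with $R[\Delta(t)g_0]=1$, and let $E>D$ be a multiple of $6$. Write $b+E$ for $b+(E,\dots,E)$. For $g'\in t'^{\,b+E}\mathcal S_{\bn'}$, let $g\in t^b\mathcal S_{\bn+\bn'}$ be the sum of $g_0(t)g'(t')$ over all shuffles of the variables of each color.

In every shuffle but the identity, some variable $t_i$ has exponent at least $E$. Such terms have degree greater than $D$ in $t$, so they do not contribute to $\Theta$. In the remaining term, only the part of $\Delta$ of lowest degree in $t$ contributes, and the $R_i$ give zero. Therefore
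$$\Theta(\Delta g)=\text{const}\cdot\Delta(t')\,t'^{\,2M\bn}g',$$
with a nonzero constant. This is injective in $g'$. So the functions $\Delta g$ span a subspace which meets the space of all $f_w$ only in zero. Summing over $\bn'$, we obtain
$$\chi_0+\dots+\chi_s\le T(b)-q^D\,T(b+E+2M\bn).$$
By \eqref{sumas}, the quotient of the right-hand side by $T(b)$ tends to a limit smaller than $1$. This contradicts Lemma \ref{lem:asym}. Part (a) of Theorem \ref{main} and Corollary \ref{cor} follow.

\subsection{The individual modules}

We prove part (b). The basis of part (a) is adapted to the mass filtration. So, by Lemma \ref{lem:init} for $W_{s-1}$, the operator $R_{a,j}$ has mass less than $m_a$. Also, $v_{a,j}=(X^{(a)}(-j)-R_{a,j})u_s$.

Order the pairs $(a,j)$ lexicographically. The spaces $\Delta\,t^{b^{a,j}}\mathcal S_\bn$ form a decreasing chain which starts at $\overline W_\bn^*=\Delta\,t^{b^s}\mathcal S_\bn$, and we end it with $\Delta\,t^{b^{s-1}}\mathcal S_\bn$. If $n_a=0$, the term indexed by $(a,j)$ equals the next one. Otherwise, move one variable of color $a$ to the right and take the coefficient of its $j$-th power. This maps $\Delta\,t^{b^{a,j}}\mathcal S_\bn$ onto $\Delta\,t^{b^{a,j}+2M_a}\mathcal S_{\bn'}$, where $\bn'$ has one particle of color $a$ fewer. The kernel is the next term of the chain.

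It follows that $\mathcal B(b^{s-1})u_s$ and the sets $\mathcal B(b^{a,j}+2M_a)X^{(a)}(-j)u_s$ together form a basis of $W_s$ adapted to the filtration. This remains true when $X^{(a)}(-j)u_s$ is replaced by $v_{a,j}$, because the difference has lower mass. Under the projection $W_s\to W_{s-1}$, the first set maps to a basis, and the other sets lie in the kernel $L_s$. So they form a basis of $L_s$. \qed

\begin{rem}\label{rem:six}
The form $\ve$ is defined for every level $k$. On the real plane where $\nu$ and $\rho$ have the eigenvalues $Z(\nu)$ and $Z(\rho)$, the value $\ve(x,x)$ is a positive multiple of $\cos(2\pi/3-\pi/k)\langle x,x\rangle$. So $\ve$ is not positive definite for $k\ge6$, and the finite root system behind our construction does not exist there. This shows where the method stops. It does not rule out quasi-particle bases at higher levels, and we leave that question open.
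\end{rem}

\end{document}
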